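\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\lMod}{\text{-}\mathrm{Mod}}
\DeclareMathOperator{\Qgr}{Qgr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
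\DeclareMathOperator{\gr}{gr}

\title{Finite quivers and enveloping algebras of locally finite Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hennig and Sierra proved that the modules over a proper primitive quotient of the enveloping algebra of $\mf{sl}(n^\infty)$, $\mf{so}(n^\infty)$ or $\mf{sp}(n^\infty)$ form the category $\Qgr(\FF Q)$ of a finite quiver $Q$. We find all pairs of a locally simple Lie algebra and an ideal, primitive or not, for which such an equivalence exists. We also construct the equivalence for a class of Lie algebras that are only locally semisimple. Over an uncountable field, it can be chosen to turn any countable set of simple modules into point modules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{INTRO}

The ground field $\FF$ is algebraically closed of characteristic zero. Ideals are two-sided, and equivalences of categories are $\FF$-linear.

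A family of examples shows the question we answer. Given a sequence $z_1,z_2,\dots$ of zeros and ones, choose $n_1\geq 2$, put $n_{k+1}=2n_k+z_k$, and let $\g$ be the limit of
\[ \mf{sl}(n_1)\to\mf{sl}(n_2)\to\mf{sl}(n_3)\to\cdots,\qquad M\mapsto \operatorname{diag}(M,M,0_{z_k}).\]
If all $z_k$ vanish then $\g$ has a description by noncommutative geometry. For a finite quiver $Q$, let $\Qgr(\FF Q)$ be the category of graded left modules over the path algebra, modulo those that are sums of finite dimensional submodules. A \emph{point module} is a cyclic graded module $N$ with $\dim N_k=1$ for $k\gg0$, or its image in $\Qgr(\FF Q)$. The main theorem of Hennig and Sierra \cite{HS} says that if $\g$ is $\mf{sl}(n^\infty)$, $\mf{so}(n^\infty)$ or $\mf{sp}(n^\infty)$, and $I\neq0$ is the annihilator of a locally simple module, then $U(\g)/I\lMod\simeq\Qgr(\FF Q)$ for a finite quiver $Q$, with locally simple modules corresponding to point modules. For the rest of our family the outcome depends on the sequence.

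\begin{proposition}\label{iprop}
Let $\g$ be the Lie algebra defined by $(z_k)$, and let $I$ be a nonzero ideal of $U(\g)$ not containing $\g$. Then $U(\g)/I\lMod\simeq\Qgr(\FF Q)$ for some finite quiver $Q$ if and only if $(z_k)$ is eventually periodic.
\end{proposition}

This is a case of a complete classification. An embedding of classical Lie algebras has \emph{signature} $(l,r,z)$ if the larger natural module restricts to $l$ copies of the smaller one, $r$ copies of its dual and $z$ trivial modules. The two ideals of $U(\g)$ that contain $\g$ have quotients $\FF$ and $0$, and we leave them aside.

\begin{theorem}\label{ithm:main}
Let $\g$ be an infinite dimensional locally simple Lie algebra, and let $I$ be an ideal of $U(\g)$ not containing $\g$. There is a finite quiver $Q$ with $U(\g)/I\lMod\simeq\Qgr(\FF Q)$ if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $I\neq0$, and $\g$ is isomorphic to the limit of a chain of classical Lie algebras of one type with constant signature $(l,r,z)$, where $l+r\geq2$.
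\item[(b)] $\g$ is $\mf{sl}(\infty)$, $\mf{so}(\infty)$ or $\mf{sp}(\infty)$, and $I$ is bounded in the sense of Definition~\ref{def:bounded}.
\end{enumerate}
In both cases $Q$ can be chosen so that the category is also that of graded modules over the Leavitt path algebra $L(Q)$, and so that the locally simple modules annihilated by $I$ correspond bijectively to the point modules.
\end{theorem}

Local simplicity of modules refers to the chain in (a), or to the standard chain in (b). The theorem of \cite{HS} is the case of signature $(n,0,0)$ with $I$ primitive. Theorem~\ref{thm:numerical} gives a numerical test for (a) that can be applied to any diagonal chain with limit $\g$. Among the uncountably many non-finitary diagonal Lie algebras, only countably many pass it.

The existence of the quiver does not depend on $\g$ being locally simple. In Section~\ref{BACKGROUND} we define stationary expanding chains, whose terms are direct sums of classical Lie algebras. Their limits include the Lie algebras in (a), and also $[A,A]$ for every infinite dimensional simple ultramatricial algebra $A$ with a stationary Bratteli diagram.

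\begin{theorem}\label{ithm:semisimple}
Let $\g$ be the limit of a stationary expanding chain, and let $I$ be any nonzero proper ideal of $U(\g)$. There is a finite quiver $Q$ with
\[U(\g)/I\lMod\simeq\Qgr(\FF Q)\simeq\Gr(L(Q)),\]
and the locally simple modules annihilated by $I$ correspond bijectively to the point modules.
\end{theorem}

Point modules also account for simple modules that are not locally simple, provided that we vary the equivalence.

\begin{theorem}\label{ithm:points}
Let $\g$ and $I$ be as in Theorem~\ref{ithm:main}(a) or (b), or as in Theorem~\ref{ithm:semisimple}, and let $Q$ be the quiver constructed there. Let $\mathcal M$ be a countable set of simple $U(\g)/I$-modules with endomorphism ring $\FF$. Then some equivalence $U(\g)/I\lMod\simeq\Qgr(\FF Q)$ sends every member of $\mathcal M$ to a point module.
\end{theorem}

The condition on endomorphisms is necessary. By Dixmier's form of Schur's lemma, it holds for all simple modules if $\FF$ is uncountable.

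The quivers are explicit. For signature $(2,1,1)$, for instance, the natural module, its dual and the trivial module are the vertices of a quiver with adjacency matrix
\[\begin{pmatrix}2&1&0\\1&2&0\\1&1&1\end{pmatrix}.\]
We show that every adjacency matrix constructed in case (a) is diagonalizable over $\QQ$. For Type II matrices this was conjectured in \cite[Section~10]{HS}.

We build on several earlier works. The passage from ideals to quivers by way of Bratteli diagrams is the idea of \cite{HS}, and it rests on Smith's equivalences \cite{S}. The last remark of \cite[Section~7]{HS} asserts that the method applies to all non-finitary diagonal Lie algebras. That remark anticipates the existence statement in (a) for prime ideals, but Theorem~\ref{ithm:main} shows that it fails in the stated generality. The invariants in our numerical test are those of Baranov and Zhilinskii \cite{BZh}.

For non-finitary locally simple $\g$, the ideals of $U(\g)$ are described by Penkov and Petukhov \cite{PP} together with Zhilinskii \cite{Zh}. Their results do not cover Theorem~\ref{ithm:semisimple}, so we prove a substitute with an explicit degree bound, Theorem~\ref{thm:ideal}. Petukhov and Sierra \cite{PS} have an analogous theorem for loop algebras. Theorem~\ref{ithm:points} uses an algebraic version of the homogeneity of pure states of $C^*$-algebras \cite{Po,Br,FKK}.

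There are three parts. Part~\ref{PART1} studies ideals and branching laws, and attaches a quiver to an ideal. Part~\ref{PART2} constructs the equivalences and treats point modules. Part~\ref{PART3} finds the obstructions to the existence of a quiver and completes the proofs of Theorems~\ref{ithm:main} and~\ref{ithm:points}.

\part{Ideals and branching laws for diagonal chains}\label{PART1}

\section{Background}\label{BACKGROUND}

A Lie algebra is \emph{locally simple} if it is the union of a chain $\g_1\subset\g_2\subset\cdots$ of finite dimensional simple Lie algebras. Given a chain of Lie algebras or associative algebras, a module over the union is \emph{locally simple} if it is an increasing union $\bigcup_{k\geq k_0}M_k$, where $M_k$ is a finite dimensional simple module over the $k$th term. For an ideal $I$ of $U(\g)$ we put $I_k=I\cap U(\g_k)$.

We write $\s(V)$ for one of $\mf{sl}(V)$, $\mf{so}(V)$, $\mf{sp}(V)$, and we assume that $\dim V\geq7$. This costs only finitely many terms of any chain below.

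\begin{defn}
Let $\Gamma$ be a finite nonempty set. A \emph{diagonal chain} consists of Lie algebras $\g_k=\bigoplus_{i\in\Gamma}\s(V_{k,i})$, where the type of a summand depends only on $i$, and inclusions $\g_k\subset\g_{k+1}$ such that
\begin{equation}\label{signature}
V_{k+1,j}|_{\g_k}\cong\FF^{z_{k,j}}\oplus\bigoplus_{i\in\Gamma}\bigl(V_{k,i}^{\oplus l_{k,ij}}\oplus(V_{k,i}^*)^{\oplus r_{k,ij}}\bigr).
\end{equation}
We take $r_{k,ij}=0$ unless $i$ has type $\mf{sl}$, and put $s_{k,ij}=l_{k,ij}+r_{k,ij}$. The chain is \emph{stationary} if the multiplicities do not depend on $k$. It is \emph{expanding} if, for all $k,i,j$,
\[l_{k,ii}\geq1,\qquad s_{k,ij}\geq1,\qquad \textstyle\sum_{i'} s_{k,i'j}\geq2.\]
\end{defn}

In an expanding chain with $m>k$, the $\g_k$-module $V_{m,j}$ has at least $2^{m-k-1}$ summands isomorphic to $V_{k,i}$ or its dual. If a chain is stationary and $(s_{ij})$ is a primitive matrix other than $(1)$, then it has a stationary expanding subchain: take a strictly positive power of the matrix and square it.

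When $\Gamma$ has one element we drop $i$ and $j$, and the limit is called a \emph{diagonal} Lie algebra. After dualising some of the $V_k$ we may assume that $l_k\geq r_k$; a constant signature remains constant. Put
\[n_k=\dim V_k,\qquad s_k=l_k+r_k,\qquad c_k=l_k-r_k.\]
Both $s$ and $c$ are multiplicative under composition of embeddings. If $s_k=1$ for $k\gg0$, the limit is one of the \emph{finitary} Lie algebras $\mf{sl}(\infty)$, $\mf{so}(\infty)$, $\mf{sp}(\infty)$. Otherwise there is a \emph{normalised} subchain. By this we mean that all $s_k\geq2$, that the $z_k$ are all zero or all positive, and that one of the following holds for all $k$:
\[c_k=s_k\ \text{(\emph{one-sided})},\qquad c_k=0\ \text{(\emph{symmetric})},\qquad 0<c_k<s_k\ \text{(\emph{mixed})}.\]
A normalised chain is expanding.

We quote two results.

\begin{theorem}[Penkov--Petukhov \cite{PP}]\label{thm:PP}
If an infinite dimensional locally simple Lie algebra $\g$ is not diagonal, then the augmentation ideal is the only nonzero proper ideal of $U(\g)$.
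\end{theorem}

\begin{theorem}[{Smith \cite[Theorem~1.3]{S}}]\label{thm:Smith}
Let $Q^\circ$ be obtained from a finite quiver $Q$ by repeatedly deleting sinks and sources. Then $\Qgr(\FF Q)\simeq\Qgr(\FF Q^\circ)\simeq\Gr(L(Q^\circ))$.
\end{theorem}

\section{Branching laws}\label{BRANCH}

Fix an expanding chain with limit $\g$. Take an alphabet $X_i$ for each $i\in\Gamma$, and a second alphabet $\bar X_i$ when $i$ has type $\mf{sl}$. For the other types, $\bar X_i$ means $X_i$. Let $\mathcal S$ be the tensor product over $\QQ$ of the rings of symmetric functions in these alphabets.

A \emph{label} $\lambda$ assigns a partition to each alphabet. Its \emph{degree} $|\lambda|$ is the total number of boxes, and $\{\lambda\}\in\mathcal S$ is the corresponding product of Schur functions. A partition is a dominant weight of $\mf{so}$ or $\mf{sp}$, and a pair $(\alpha,\beta)$ gives the dominant weight $(\alpha_1,\alpha_2,\dots,0,\dots,-\beta_2,-\beta_1)$ of $\mf{sl}$. So once all $\dim V_{k,i}$ exceed $2d$, the labels of degree at most $d$ define pairwise non-isomorphic simple $\g_k$-modules $L^k_\lambda$.

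Let $\ch_k$ be the map from $\mathcal S$ to the rational character ring of $\g_k$ that substitutes the formal exponentials of the weights of $V_{k,i}$ for $X_i$, and those of $V_{k,i}^*$ for $\bar X_i$. By the theory of universal characters \cite{KT,K}, there are elements
\[[\lambda]=\{\lambda\}+(\text{terms of lower degree})\in\mathcal S,\]
independent of $k$, such that $\ch_k[\lambda]$ is the character of $L^k_\lambda$ whenever all $\dim V_{k,i}$ exceed $2|\lambda|$.

Define an algebra endomorphism $\rho_k$ of $\mathcal S$ on power sums by
\[\rho_k(p_a[X_j])=z_{k,j}+\sum_i\bigl(l_{k,ij}\,p_a[X_i]+r_{k,ij}\,p_a[\bar X_i]\bigr),\]
and by the same formula with barred and unbarred alphabets exchanged. The two formulas agree if $\bar X_j=X_j$, since $V_{k+1,j}$ is then self-dual. Let $\bar\rho_k$ be the graded endomorphism obtained by omitting $z_{k,j}$.

\begin{proposition}\label{prop:branch}
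Fix $d$, and let $k\gg0$ and $|\mu|\leq d$. Then
\[L^{k+1}_\mu|_{\g_k}\cong\bigoplus_{|\lambda|\leq|\mu|}(L^k_\lambda)^{\oplus a_k(\lambda,\mu)},\qquad\text{where}\quad\rho_k[\mu]=\sum_\lambda a_k(\lambda,\mu)[\lambda].\]
If $|\lambda|=|\mu|$, then $a_k(\lambda,\mu)$ is the coefficient of $\{\lambda\}$ in $\bar\rho_k\{\mu\}$. Moreover $a_k(\mu,\mu)\geq1$.
\end{proposition}

\begin{proof}
By \eqref{signature}, $\ch_k\circ\rho_k$ is $\ch_{k+1}$ followed by restriction. As $\rho_k$ does not raise degree, the first assertion follows. Taking terms of top degree gives the second. The map $\bar\rho_k$ replaces each alphabet by a sum of alphabets that includes the original one, because $l_{k,ii}\geq1$. By the Littlewood--Richardson rule, $\bar\rho_k\{\mu\}-\{\mu\}$ is therefore a nonnegative combination of the $\{\lambda\}$.
\end{proof}

It follows that for $k\gg0$ the ideal $\bigcap_{|\lambda|\leq d}\Ann L^{k+1}_\lambda$ meets $U(\g_k)$ in $\bigcap_{|\lambda|\leq d}\Ann L^k_\lambda$. The union of these ideals is a nonzero ideal $T_d$ of $U(\g)$. We have $T_0\supset T_1\supset\cdots$, and $T_0$ is the augmentation ideal.

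\section{Nonzero ideals of the enveloping algebra}\label{IDEALS}

We show that every nonzero ideal contains some $T_d$. Degrees in $U(\g)$ refer to the Poincar\'e--Birkhoff--Witt filtration.

\begin{theorem}\label{thm:ideal}
Let $\g$ be the limit of an expanding chain. If an ideal $I$ of $U(\g)$ contains an element of degree $d\geq1$, then $I\supseteq T_{d-1}$.
\end{theorem}

\begin{proof}
Let $u\in I_k$ have degree $d$. We produce in $I$ first a product of commuting factors, and then a power of a single nilpotent element.

\emph{Step 1.} Choose $m$ with $2^{m-k-1}\geq2d$, and put $V=V_{m,j}$ for some $j$. There is a decomposition of $\g_k$-modules
\[V=E_0\oplus E_1\oplus\dots\oplus E_d\]
with $E_1,\dots,E_d$ faithful. In types $\mf{so}$ and $\mf{sp}$ we take it to be orthogonal. This is possible because $V$ is an orthogonal sum of submodules that are simple or are sums of two mutually dual simple modules. For $a\geq1$, the action on $E_a$ gives an injection $\phi_a\colon\g_k\to\s(E_a)\subseteq\s(V)\subseteq\g_m$. Put $\phi_0(x)=x-\sum_{a\geq1}\phi_a(x)$. Then $\phi_0,\dots,\phi_d$ are homomorphisms with commuting images. They induce
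\[\Phi\colon U(\g_k)^{\otimes(d+1)}\to U(\g_m),\]
and $\Phi$ sends the iterated coproduct $\Delta u$ to $u$.

The ideal $\Phi^{-1}(I)$ is stable under the adjoint action of $\g_k$ on each tensor factor. In the adjoint action, the Casimir element of the Killing form kills $1$ and is the identity on $\g_k$. Apply it to $\Delta u$ in each of the factors $1,\dots,d$. Now $\Delta u$ is a combination of tensors $u_0\otimes\dots\otimes u_d$ of monomials whose lengths add up to at most $d$. Only those with $u_0=1$ and $u_1,\dots,u_d\in\g_k$ survive. The result is $1\otimes\tilde u$, where $\tilde u\in\g_k^{\otimes d}$ is the full polarisation of the symbol of $u$. In particular $\tilde u\neq0$. Hence $I$ contains a nonzero element of the subspace
\[\s(E_1)\cdots\s(E_d)\cong\s(E_1)\otimes\dots\otimes\s(E_d)\]
of $U(\g_m)$. This subspace is a simple module for the adjoint action of $\bigoplus_{a\geq1}\s(E_a)$, so it lies in $I$.

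\emph{Step 2.} We choose nonzero nilpotent elements $e_a\in\s(E_a)$, an abelian subalgebra $\mf n\subseteq\s(V)$ containing them, and a group $G$ acting on $\mf n$.
\begin{itemize}
\item In type $\mf{sl}$, take nonzero $y_a\in E_a$ and $\xi_a\in E_a^*\subseteq V^*$ with $\xi_a(y_a)=0$. Let $Y$ and $Y'$ be the spans of the $y_a$ and the $\xi_a$. Put $e_a=y_a\otimes\xi_a$, $\mf n=Y\otimes Y'$ and $G=GL(Y)\times GL(Y')$.
\item In type $\mf{sp}$, take nonzero $y_a\in E_a$, with span $Y$. Put $e_a=y_a^2$, $\mf n=\Sym^2Y$ and $G=GL(Y)$.
\item In type $\mf{so}$, take isotropic planes $\langle y_a,y_a'\rangle\subseteq E_a$, with sum $Y$. Put $e_a=y_a\wedge y'_a$, $\mf n=\bigwedge^2Y$ and $G=GL(Y)$.
\end{itemize}
Each element of $G$ acts on $\mf n$ as the restriction of an inner automorphism of $\s(V)$. Since $U(\mf n)=\Sym(\mf n)$, we may form $I\cap\Sym^d(\mf n)$. This subspace is $G$-stable and contains $e_1\cdots e_d$. By Zariski density it is stable under all endomorphisms of $Y$ (and of $Y'$). Suitable endomorphisms send every $e_a$ to $e:=e_1$. Thus $e^d\in I$.

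\emph{Step 3.} Let $m'>m$. The element $e$ acts nontrivially on every $V_{m',i}$, so it generates $\g_{m'}$ as an ideal. The radical of $\gr I_{m'}\subseteq\Sym(\g_{m'})$ contains $e$ and is stable under the adjoint group, so it contains $\g_{m'}$. Hence $U(\g_{m'})/I_{m'}$ is finite dimensional, and it is semisimple by Weyl's theorem.

Let $L$ be a simple module over this algebra, and extend $e$ to an $\mf{sl}_2$-triple $(e,h,f)$ in $\s(V)$. As $e^dL=0$, the eigenvalues of $h$ on $L$ are at most $d-1$. Choose Cartan and Borel subalgebras of $\g_{m'}$ for which $h$ is dominant, and let $(\omega^i)_{i\in\Gamma}$ be the highest weight of $L$. Then the numbers $\omega^i(h)$ are nonnegative and add up to at most $d-1$.

Fix $i$, and write $\omega=\omega^i$ and $n=\dim V_{m',i}$. The eigenvalues of $h$ on $V_{m',i}$ are integers, symmetric about $0$. For $m'\gg0$ at least $2d+2$ of them are positive. In the usual coordinates this gives
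\[\omega(h)\geq\sum_{a=1}^{2d}(\omega_a-\omega_{n+1-a})\quad\text{in type }\mf{sl},\qquad\qquad\omega(h)\geq\sum_{a=1}^{2d}\omega_a\quad\text{in types }\mf{so},\mf{sp}.\]
(For even orthogonal algebras, the last two coordinates together make a nonnegative contribution to $\omega(h)$.) In each sum the terms are nonincreasing elements of $\frac12\ZZ_{\geq0}$, and the total is less than $d$. So the last term is zero. Therefore $\omega$ is given by a partition, or a pair of partitions, with at most $\omega(h)$ boxes. Summing over $i$, we find that $L\cong L^{m'}_\lambda$ with $|\lambda|\leq d-1$. Thus $I_{m'}\supseteq T_{d-1}\cap U(\g_{m'})$ for all $m'\gg0$.
\end{proof}

\section{The quiver of an ideal}\label{QUIVER}

An algebra $R$ is \emph{ultramatricial} if it is the union of a chain of finite dimensional semisimple unital subalgebras $R_k$. We call the simple factors of $R_k$ its \emph{blocks}. We say that $R$ is \emph{stationary with quiver $Q$} if some such chain has the following property. The simple $R_k$-modules $L^k_\lambda$ are indexed by the vertices of $Q$, and the multiplicity of $L^k_\lambda$ in $L^{k+1}_\mu$ is the number $a(\lambda,\mu)$ of arrows from $\lambda$ to $\mu$.

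\begin{proposition}\label{prop:quiver}
Let $\g$ be the limit of an expanding chain, and let $I$ be a nonzero proper ideal of $U(\g)$. There is a finite set $\Lambda(I)$ of labels such that for $k\gg0$ the algebra $R_k=U(\g_k)/I_k$ is finite dimensional and semisimple, with simple modules $L^k_\lambda$ for $\lambda\in\Lambda(I)$. If the chain is stationary, then $U(\g)/I=\bigcup R_k$ is stationary, and its quiver $Q(I)$ has a loop at each vertex.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:ideal}, $I$ contains some $T_d$. So for $k\gg0$ the algebra $R_k$ is finite dimensional and semisimple, and its simple modules are indexed by a set $\Lambda_k$ of labels of degree at most $d$. The constituents of the restriction of an $R_{k+1}$-module are $R_k$-modules, and $a_k(\mu,\mu)\geq1$. Hence $\Lambda_{k+1}\subseteq\Lambda_k$, and these sets are eventually constant. If the chain is stationary then $\rho_k$, and with it $a_k(\lambda,\mu)$, is independent of $k$.
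\end{proof}

For signature $(n,0,0)$ and primitive $I$, this is the quiver of \cite[Section~5]{HS}. The next result is proved in \cite[Section~9]{HS} for Type I matrices, and conjectured in \cite[Section~10]{HS} for Type II.

\begin{corollary}\label{cor:diag}
For a chain of simple Lie algebras with constant signature $(l,r,z)$ and $l+r\geq2$, the adjacency matrix of every $Q(I)$ is diagonalizable over $\QQ$. Its eigenvalues have the form $(l+r)^i(l-r)^j$ with $i,j\geq0$.
\end{corollary}

\begin{proof}
The elements
\[p_a[X]+p_a[\bar X]+\frac{2z}{l+r-1}\qquad\text{and}\qquad p_a[X]-p_a[\bar X]\]
generate $\mathcal S$, and $\rho=\rho_k$ multiplies them by $l+r$ and $l-r$ respectively. So $\mathcal S$ is spanned by eigenvectors of $\rho$ with eigenvalues as stated. The adjacency matrix is the matrix of $\rho$ on the invariant subspace with basis $[\lambda]$, $\lambda\in\Lambda(I)$.
\end{proof}

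\part{Category equivalences and points}\label{PART2}

\section{Ultramatricial algebras and path algebras}\label{ULTRA}

The first part of the next proposition is essentially contained in \cite{S} and \cite[Sections~7 and~8]{HS}. We give a direct construction, from which the correspondence with point modules can be read off in both directions.

\begin{proposition}\label{prop:equiv}
\leavevmode
\begin{enumerate}
\item If $R=\bigcup R_k$ is stationary with quiver $Q$, there is an equivalence $\Qgr(\FF Q)\simeq R\lMod$ that induces a bijection between the isomorphism classes of point modules and of locally simple modules.
\item If $R$ is a nonzero algebra and $R\lMod\simeq\Qgr(\FF Q)$ for a finite quiver $Q$, then $R$ is stationary.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\mathcal D$ be the category of sequences $M_1\to M_2\to\cdots$ in which $M_k$ is an $R_k$-module and the $k$th map is $R_k$-linear. Choose a basis $\iota_{k,a}$ of $\Hom_{R_k}(L^k_\lambda,L^{k+1}_\mu)$ indexed by the arrows $a\colon\lambda\to\mu$. Let $e_\lambda\in\FF Q$ be the vertex idempotents. To a graded $\FF Q$-module $N=\bigoplus_{k\geq1}N_k$ attach the sequence with terms and maps
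\[M_k=\bigoplus_\lambda L^k_\lambda\otimes e_\lambda N_k,\qquad v\otimes x\mapsto\sum_a\iota_{k,a}(v)\otimes ax.\]
By Schur's lemma this is an equivalence from positively graded modules to $\mathcal D$. Restricting to positively graded modules does not change $\Qgr(\FF Q)$.

The functor $\varinjlim\colon\mathcal D\to R\lMod$ is exact, and it has the fully faithful right adjoint $M\mapsto(M=M=\cdots)$. By \cite[Chapter~III, \S2, Proposition~5]{Ga}, such a functor induces an equivalence from the quotient by its kernel. The composites of the $\iota$'s along the paths of length $m$ from $\lambda$ to $\mu$ form a basis of $\Hom_{R_k}(L^k_\lambda,L^{k+m}_\mu)$. So for $v\neq0$, the element $v\otimes x$ maps to zero in $M_{k+m}$ exactly when all paths of length $m$ kill $x$. The kernel thus consists of the sums of finite dimensional modules, as required.

A point module gives a sequence with simple terms and nonzero maps for $k\gg0$, and so a locally simple module. Conversely, a locally simple module $\bigcup_{k\geq k_0}M_k$ comes from a graded module that is generated in degree $k_0$ and has dimension one in each degree $k\geq k_0$.

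(2) By Theorem~\ref{thm:Smith} we may assume that $Q$ has no sinks or sources. Its adjacency matrix then defines unital inclusions of semisimple algebras $A_k$, whose union $A$ is stationary with quiver $Q$. By (1), $R$ is Morita equivalent to $A$, so $R\cong eM_n(A)e$ for a full idempotent $e$. For $k\gg0$, $e$ is a full idempotent of $M_n(A_k)$. The chain $eM_n(A_k)e$ then has the same multiplicities as the chain $A_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm:semisimple}]
Take $Q=Q(I)$ and combine Propositions~\ref{prop:quiver} and~\ref{prop:equiv}. Since every vertex has a loop, $Q=Q^\circ$, and Theorem~\ref{thm:Smith} gives the equivalence with $\Gr(L(Q))$.
\end{proof}

We will need to know how ideals sit in a stationary algebra.

\begin{lemma}\label{lem:ideals}
A stationary algebra $R=\bigcup R_k$ has finitely many ideals. For each ideal $J$, the set of vertices indexing the blocks of $J\cap R_k$ is periodic in $k$, and it is constant if every vertex has a loop. In particular, nonzero quotients of $R$ are stationary.
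\end{lemma}

\begin{proof}
Let $\Lambda_k$ index the blocks of $R_k$ that are not in $J$. Then $\Lambda_k=\pi(\Lambda_{k+1})$, where $\pi$ sends a set of vertices to the set of sources of the arrows ending in it. So each $\Lambda_k$ lies in the image of every power of $\pi$. A self-map of a finite set permutes the intersection of the images of its powers. Hence $(\Lambda_k)$ is periodic and is determined by $\Lambda_1$. If every vertex has a loop, the sequence is also decreasing. In general it becomes constant along an arithmetic progression, and the corresponding subchain is again stationary.
\end{proof}

\section{Simple modules and point representations of $Q$}\label{POINTS}

A fixed equivalence does not send every simple module to a point module. For the quiver with one vertex and two loops, take $N_k=\FF^2$ for all $k\geq1$, with the loops acting by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. The paths of length two span $M_2(\FF)$, so $N$ is simple in $\Qgr(\FF Q)$, but it is not a point module. We move such modules by automorphisms. The back-and-forth method below is borrowed from the theory of $C^*$-algebras \cite{Po,Br,FKK}, with Jacobson density in place of Kadison transitivity.

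\begin{proposition}\label{prop:homog}
Let $R$ be ultramatricial. Let $(M_i)$ and $(M_i')$ be finite or infinite sequences of the same length, each consisting of pairwise non-isomorphic simple modules with endomorphism ring $\FF$. If $\Ann M_i=\Ann M'_i$ for all $i$, there is an automorphism $\alpha$ of $R$ such that the twist of $M'_i$ by $\alpha$ is isomorphic to $M_i$ for all $i$.
\end{proposition}

\begin{proof}
The letters $B$ and $B'$ denote finite dimensional semisimple unital subalgebras of $R$.

First, $M_i\cong M'_i$ as $B$-modules. Indeed, let $P$ be their annihilator and let $e\in B$ be an idempotent. By the density theorem, $eRe/ePe$ is a dense subalgebra of $\End_\FF(eM_i)$. So $\dim eM_i$, which is at most countable, is determined by $P$. For minimal $e$ these dimensions are the multiplicities of the simple $B$-modules.

\emph{Claim.} Let $B\subseteq B'$, and suppose that $v_i\in M_i$ and $w_i\in M_i'$ have the same annihilator in $B$ for $i\leq n$. Then there is a unit $u\in R$, commuting with $B$, such that $v_i$ and $uw_i$ have the same annihilator in $B'$ for $i\leq n$.

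To see this, choose $B'$-isomorphisms $\psi_i\colon M_i\to M'_i$. The vectors $w_i$ and $\psi_i(v_i)$ have the same annihilator in $B$. By semisimplicity, some $B$-automorphism $g_i$ of the finite dimensional module $W_i=Bw_i+B\psi_i(v_i)$ sends $w_i$ to $\psi_i(v_i)$. By the density theorem for $\bigoplus_{i\leq n}M'_i$, some $x\in R$ acts as $g_i$ on each $W_i$. Let $\sum_j b_j\otimes b_j'$ be a separability idempotent of $B$. Then $y=\sum_j b_jxb'_j$ commutes with $B$ and still acts as $g_i$ on $W_i$. The element $y$ is algebraic; let $e\in\FF[y]$ be its spectral idempotent for the eigenvalue $0$. Since $g_i$ is invertible, $eW_i=0$. So $u=y+e$ is a unit with $uw_i=\psi_i(v_i)$, which proves the claim.

Call a \emph{match} the data of $B$, a unit $u\in R$, and nonzero $v_i\in M_i$, $w_i\in M'_i$ for $i\leq n$, such that $\Ann_B(v_i)=\Ann_B(uw_i)$. It defines an embedding $\alpha\colon B\to R$, $\alpha(b)=u^{-1}bu$, for which $bv_i=0$ if and only if $\alpha(b)w_i=0$. A match can be extended in three ways, keeping the vectors already chosen and the values of $\alpha$ already defined.
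\begin{itemize}
\item The domain of $\alpha$ can be enlarged to contain any $R_k$, by the claim applied to the $v_i$ and $uw_i$.
\item The image of $\alpha$ can be enlarged likewise, because $(u^{-1}Bu,u^{-1})$ gives a match with the two sequences exchanged.
\item Any nonzero $v_{n+1}\in M_{n+1}$ can be added, with $w_{n+1}=u^{-1}\psi(v_{n+1})$ for a $B$-isomorphism $\psi\colon M_{n+1}\to M'_{n+1}$.
\end{itemize}
Start from $B=\FF$, $u=1$, $n=0$ and perform these steps in rotation. In the limit, $\alpha$ is an automorphism of $R$ with $\alpha(\Ann_Rv_i)=\Ann_Rw_i$ for all $i$. Since $v_i$ and $w_i$ generate their modules, the result follows.
\end{proof}

\begin{lemma}\label{lem:enough}
Let $R$ be stationary with a quiver that has a loop at each vertex, and let $P$ be a primitive ideal. Then $P$ is the annihilator of a locally simple module. Either this is the only simple module with annihilator $P$, or there are infinitely many non-isomorphic locally simple modules with annihilator $P$.
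\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ideals} we may replace $R$ by $R/P$ and the quiver by a full subquiver, so we assume that $P=0$. An infinite path with successive arrows $a_1,a_2,\dots$ defines a point module $N$, in which $a_k$ maps $N_k$ onto $N_{k+1}$ and the other arrows kill $N_k$. Point modules are isomorphic in $\Qgr(\FF Q)$ only if they are isomorphic in large degrees. So two paths give isomorphic objects only if their $k$th arrows agree for all $k\gg0$.

Suppose that the path visits $\mu$ infinitely often. Since paths can be lengthened by loops, $L^k_\lambda$ occurs in the corresponding locally simple module exactly when there is a path from $\lambda$ to $\mu$. The annihilator $P_\mu$ of the module thus depends only on $\mu$. We have $\bigcap_\mu P_\mu=0$, and $R$ is prime, so $P_\mu=0$ for some $\mu$. In particular every vertex has a path to $\mu$.

Let $\ell$ be a loop at $\mu$. If another arrow starts at $\mu$, it begins a closed path $q$, of length $m$ say. Infinite concatenations of $q$ and $\ell^m$ then give infinitely many non-isomorphic faithful locally simple modules. Otherwise a minimal idempotent $e$ in the block $\mu$ of $R_1$ remains minimal in every $R_k$. Then $Re$ is a simple left ideal, and every faithful simple module is isomorphic to it.
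\end{proof}

\begin{corollary}\label{cor:points}
Let $R$ be stationary with a quiver $Q$ that has a loop at each vertex. Any countable set of simple $R$-modules with endomorphism ring $\FF$ is sent to a set of point modules by some equivalence $R\lMod\simeq\Qgr(\FF Q)$.
\end{corollary}

\begin{proof}
List the isomorphism classes in the set as $M_1,M_2,\dots$. By Lemma~\ref{lem:enough} there are pairwise non-isomorphic locally simple modules $M'_i$ with $\Ann M'_i=\Ann M_i$. By Proposition~\ref{prop:homog}, an autoequivalence of $R\lMod$ sends each $M_i$ to $M'_i$. Compose it with the equivalence of Proposition~\ref{prop:equiv}.
\end{proof}

\part{Which Lie algebras have quivers}\label{PART3}

\section{Traces on stationary algebras}\label{TRACES}

The algebra $U(\g)/I$ might be stationary for a chain of subalgebras unrelated to the $\g_k$. To rule this out, we need consequences of stationarity that do not refer to a chain.

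Let $J$ be an ideal of an ultramatricial algebra $R=\bigcup R_k$, and put $J_k=J\cap R_k$. A \emph{functional} on $J$ is an additive map $f\colon K_0(J)=\varinjlim K_0(J_k)\to\RR$. It is a \emph{trace} if it is nonzero and is nonnegative on the classes of idempotents. These notions depend only on $J$. In terms of the chain, let $a_k(\lambda,\mu)$ be the multiplicities, and let $f_k(\lambda)$ be the value of $f$ on a minimal idempotent in the block $\lambda$ of $J_k$. Functionals then correspond to sequences of vectors $f_k$ with
\begin{equation}\label{coherent}
f_k(\lambda)=\sum_\mu a_k(\lambda,\mu)f_{k+1}(\mu).
\end{equation}
Part (2) of the next lemma is the familiar uniqueness of the trace on a simple stationary dimension group; see \cite{E}.

\begin{lemma}\label{lem:traces}
Let $J$ be a nonzero ideal of a stationary algebra $R$.
\begin{enumerate}
\item If a functional on $J$ has rational values, then they lie in $\ZZ[1/D]$ for some integer $D\geq1$.
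\item If $J$ is a minimal ideal, any two traces on $J$ are proportional.
\item Suppose that $J$ is minimal and $R/J\cong\FF$. If the image of a trace $\tau$ on $J$ is a noncyclic subgroup of $\QQ$, then $\sup\{\tau(e):e=e^2\in J\}$ is finite and rational.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ideals} we may choose a stationary chain for which the blocks of $J_k$ are indexed by a fixed set $H$. Let $B$ be the $H\times H$ submatrix of the adjacency matrix. Then \eqref{coherent} reads $f_k=Bf_{k+1}$.

(1) Every $f_k$ lies in $W=\bigcap_mB^m\QQ^H$. On $W$ the matrix $B$ is invertible, and its inverse is $g(B)$ for some $g\in\QQ[x]$. So $f_k=g(B)^{k-1}f_1$. Take for $D$ a common denominator of the coefficients of $g$ and the entries of $f_1$.

(2) Each block of $J_1$ generates $J$. For large $m$, the ideal that it generates in $R_{1+m}$ therefore contains $J_1$. This says that every column of $B^m$ is zero or strictly positive. Let $H'$ index the nonzero columns, and let $B'$ be the strictly positive $H'\times H'$ submatrix of $B^m$. A trace $\tau$ is determined by the restrictions $\tau'_i$ of $\tau_{1+im}$ to $H'$, and $\tau'_i=B'\tau'_{i+1}$. So all $\tau'_i$ lie in $\bigcap_j(B')^j\RR_{\geq0}^{H'}$. By Perron's theorem this is the ray through the positive eigenvector of $B'$. Hence $\tau$ is determined up to a scalar.

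(3) The shifted sequence $(\tau_{k+1})_k$ is also a trace. By (2), $\tau_{k+1}=\theta\tau_k$ for a positive rational number $\theta$ independent of $k$. Then $\theta^{-1}$ is a rational eigenvalue of the integer matrix $B$, so it is an integer. It is not $1$, because the image of $\tau$ is not cyclic. Thus $\theta\leq\frac12$.

There is just one vertex $v$ outside $H$, and its block in each $R_k$ is $\FF$. Let $1_k$ be the identity of $J_k$. Then $1-1_k$ is a minimal idempotent of $R_k$, so $1_{k+1}-1_k=1_{k+1}(1-1_k)$ has rank $a(v,\mu)$ in the block $\mu$ of $J_{k+1}$. The supremum in question is therefore
\[\lim_k\tau(1_k)=\tau(1_1)+\sum_{k\geq1}\theta^k\sum_{\mu\in H}a(v,\mu)\tau_1(\mu),\]
which is rational.
\end{proof}

\section{Quivers for non-finitary diagonal Lie algebras}\label{NONFIN}

Fix a normalised chain with limit $\g$, and put
\[S_k=s_1\cdots s_{k-1},\qquad C_k=c_1\cdots c_{k-1},\qquad t=\lim_k\frac{n_k}{S_k}=n_1+\sum_{k\geq1}\frac{z_k}{S_{k+1}}\in(0,\infty].\]
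Up to normalisation, $1/t$ and $\lim C_k/S_k$ are the density and symmetry indices of \cite{BZh}. Consider the following conditions, none of which is affected by passing to a subchain.
\begin{enumerate}
\item[(N1)] Only finitely many primes divide at least one $s_k$.
\item[(N2)] The number $t$ is finite and rational.
\item[(N3)] If the chain is mixed, then only finitely many primes divide at least one $c_k$, and $C_k/S_k\to0$.
\end{enumerate}

\begin{theorem}\label{thm:numerical}
The following are equivalent.
\begin{enumerate}
\item $U(\g)/I$ is stationary for every nonzero proper ideal $I$.
\item $U(\g)/I$ is stationary for some ideal $I$ not containing $\g$.
\item Conditions {\rm(N1)}, {\rm(N2)} and {\rm(N3)} hold.
\item $\g$ is isomorphic to the limit of a chain with constant signature $(l,r,z)$, where $l+r\geq2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:quiver} gives $(4)\Rightarrow(1)$, and taking $I=T_1$ gives $(1)\Rightarrow(2)$.

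$(2)\Rightarrow(3)$. Put $R=U(\g)/I$. Every element of $R$ is algebraic, so $I\neq0$. Let $\Lambda=\Lambda(I)$. As $\g\not\subseteq I$, the largest degree $d$ of a label in $\Lambda$ is positive. We discard initial terms so that Propositions~\ref{prop:branch} and~\ref{prop:quiver} apply for all $k$.

\emph{Reduction to $d=1$ when the $z_k$ are positive.} In this case $\g_k\subseteq\s(V')\subset\g_{k+1}$, where $V'\neq V_{k+1}$ is the sum of the nontrivial simple $\g_k$-submodules. We use the classical branching rules \cite[Section~8.1]{GW} for $\mf{sl}(n-1)\subset\mf{sl}(n)$, $\mf{so}(n-1)\subset\mf{so}(n)$ and $\mf{sp}(n-2)\subset\mf{sp}(n)$. For $n$ large, they show that the restriction of the module labelled $\mu$ contains the label $\mu$, and also every label obtained from $\mu$ by removing a box. Each such label thus occurs in $L^{k+1}_\mu|_{\s(V')}$. By the last assertion of Proposition~\ref{prop:branch}, applied to the signature $(l_k,r_k,0)$, it occurs again on restriction to $\g_k$. So $\Lambda$ is closed under removing boxes, and contains a label $\mu$ of degree one.

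Let $\Lambda'\subseteq\Lambda$ consist of the empty label, of $\mu$, and of the dual of $\mu$ if the chain is not one-sided. This set is closed under restriction, so it defines a quotient of $R$. By Lemma~\ref{lem:ideals} this quotient is stationary. When the $z_k$ are positive, we replace $R$ by it and $\Lambda$ by $\Lambda'$.

\emph{A minimal ideal.} Pass to a subchain with $l_k\geq d$, and also with $r_k\geq d$ if the chain is not one-sided. The \emph{bidegree} of a label $(\alpha,\beta)$ is $(|\alpha|,|\beta|)$; in types $\mf{so}$ and $\mf{sp}$ we take $\beta$ to be empty. Choose a label of degree $d$ in $\Lambda$, of bidegree $(b,d-b)$ say. Let $H$ be the set of all labels of this bidegree in the one-sided case, and the set of all labels of degree $d$ otherwise. We claim that for $\mu\in H$ the labels of degree $d$ occurring in $L^{k+1}_\mu|_{\g_k}$ are exactly those of $H$.

Write $p=p_1[X]$ and $\bar p=p_1[\bar X]$. For a partition $\alpha$ and $m\geq|\alpha|$, the expansion of the Schur function $\{\alpha\}[Z_1+\dots+Z_m]$ into products of Schur functions has nonnegative coefficients, and it contains $p_1[Z_1]\cdots p_1[Z_{|\alpha|}]$. Consequently $\bar\rho_k\{\mu\}-p^a\bar p^{\,d-a}$ has nonnegative coefficients for $a=b$ in the one-sided case, and for every $0\leq a\leq d$ otherwise. The product $p^a\bar p^{\,d-a}$ contains every label of bidegree $(a,d-a)$. In the one-sided case $\bar\rho_k$ also preserves bidegree. The claim now follows from Proposition~\ref{prop:branch}.

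In particular $H\subseteq\Lambda$. A label of $\Lambda\setminus H$ has smaller degree, or a different bidegree in the one-sided case, so its restriction contains no label of $H$. Hence the blocks indexed by $H$ form an ideal $J$ of $R$. This ideal is minimal, because $a_k(\lambda,\mu)>0$ for all $\lambda,\mu\in H$.

\emph{Functionals on $J$.} Identify $f_k\in\RR^H$ with $\sum_\lambda f_k(\lambda)\{\lambda\}$. Then \eqref{coherent} becomes $f_k=\bar\rho_k(f_{k+1})$. So a rational-valued trace on $J$ is given by
\[\tau_k=S_k^{-d}\,p^b\bar p^{\,d-b}\quad\text{in the one-sided case},\qquad\qquad\tau_k=S_k^{-d}(p+\bar p)^d\quad\text{otherwise}.\]
Its coefficient at the label $((b),(d-b))$, respectively $((d),\varnothing)$, is $S_k^{-d}$. Lemma~\ref{lem:traces}(1) now gives (N1).

In the mixed case, put $x_k=(p+\bar p)/S_k$ and $y_k=(p-\bar p)/C_k$. Then $\bar\rho_k(x_{k+1})=x_k$ and $\bar\rho_k(y_{k+1})=y_k$. So $(y_k^d)$ is a rational-valued functional that takes the values $C_k^{-d}$, and the first half of (N3) follows as before. The sequence $C_k/S_k$ decreases to a limit $\sigma\geq0$. Both coefficients in
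\[x_k+\sigma y_k=\Bigl(\frac1{S_k}+\frac\sigma{C_k}\Bigr)p+\Bigl(\frac1{S_k}-\frac\sigma{C_k}\Bigr)\bar p\]
are nonnegative, so $((x_k+\sigma y_k)^d)$ is a trace. By Lemma~\ref{lem:traces}(2) it is proportional to $\tau=(x_k^d)$. Hence $\sigma=0$, and (N3) holds.

If the $z_k$ vanish, then $t=n_1$. Otherwise we have arranged that $d=1$ and $R/J\cong\FF$. Each block of $J_k$ is then $M_{n_k}(\FF)$, and $\tau_k(\lambda)=1/S_k$ for all $\lambda\in H$. The image of $\tau$ is the noncyclic group $\bigcup_kS_k^{-1}\ZZ$, and its supremum on idempotents is $\lim|H|n_k/S_k=|H|t$. Lemma~\ref{lem:traces}(3) gives (N2).

$(3)\Rightarrow(4)$. We construct a chain of constant signature with the same invariants, and then use the intertwining argument of \cite{BZh}.

Discard initial terms so that a prime dividing one $s_k$ divides infinitely many of them, and likewise for the $c_k$ in the mixed case. Let $q$ be the product of the primes dividing the $s_k$. Discarding the terms before the $k$th multiplies $t$ by $S_k$, so we may also assume that the denominator $D$ of $t/2$ is prime to $q$.

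Choose a large power $s$ of $q$ with $s\equiv1\pmod D$. Put $c=s$ in the one-sided case and $c=0$ in the symmetric case. In the mixed case let $c$ be the product of the primes dividing the $c_k$, and take $s>c$. Since $s_k\equiv c_k\pmod2$ for all $k$, we have $s\equiv c\pmod2$. Finally put $z=(s-1)(t-n_1)$. This is a nonnegative integer, it is even in type $\mf{sp}$, and it vanishes exactly when the $z_k$ do.

Let $(\g'_k)$ be the chain of the same type with $n_1'=n_1$ and constant signature $(\frac{s+c}2,\frac{s-c}2,z)$, and mark its invariants with primes. Then $t'=n_1+z/(s-1)=t$. Given $k$, for $m\gg0$ put
\[\tilde s=S'_m/S_k,\qquad\tilde c=C'_m/C_k,\qquad\tilde z=n'_m-\tilde sn_k=S'_m\Bigl(\frac{n'_m}{S'_m}-\frac{n_k}{S_k}\Bigr),\]
except that $\tilde c=0$ in the symmetric case. By the choice of primes, $\tilde s$ and $\tilde c$ are integers with the parity of $q$. We have $\tilde c\leq\tilde s$, since $C'_m/S'_m\to0$ in the mixed case. Also $\tilde z\geq0$: either both fractions in its formula equal $t$, or the second is less than $t$ and the first tends to $t$. So there is an embedding $\g_k\to\g'_m$ with signature $(\frac{\tilde s+\tilde c}2,\frac{\tilde s-\tilde c}2,\tilde z)$. The same argument, using (N3), gives an embedding $\g'_m\to\g_{k'}$ for $k'\gg0$, and we continue alternately.

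The composite of two consecutive embeddings has the same signature as the inclusion in the relevant chain. Two embeddings into $\s(V)$ with the same signature are conjugate under $GL(V)$, $O(V)$ or $Sp(V)$, according to the type. We may therefore adjust each embedding in turn by an automorphism of its target, so that the composites are the inclusions. The adjusted maps define an isomorphism $\g\cong\varinjlim\g'_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{iprop}]
Conditions (N1) and (N3) hold for any normalised subchain, and (N2) says that $\sum z_k2^{-k}$ is rational. This happens exactly when $(z_k)$ is eventually periodic. Now apply Theorem~\ref{thm:numerical} and Proposition~\ref{prop:equiv}.
\end{proof}

\section{Quivers for $\mf{sl}(\infty)$, $\mf{so}(\infty)$ and $\mf{sp}(\infty)$}\label{FIN}

In this section $\g_k$ is $\mf{sl}(k)$, $\mf{so}(2k+1)$ or $\mf{sp}(2k)$, with the standard inclusions. A dominant weight is a nonincreasing sequence $\lambda=(\lambda_1,\dots,\lambda_k)$. For $\mf{sl}$ its entries are integers defined up to a common shift, and we define its \emph{size} to be $\min_{c\in\ZZ}\sum_i|\lambda_i-c|$. For $\mf{so}$ and $\mf{sp}$ its entries lie in $\epsilon+\ZZ_{\geq0}$, where $\epsilon=0$ or, for $\mf{so}$ only, $\epsilon=\frac12$. Its \emph{size} is then $\sum_i(\lambda_i-\epsilon)$.

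\begin{defn}\label{def:bounded}
An ideal $I$ of $U(\g)$ is \emph{bounded} if all $U(\g_k)/I_k$ are finite dimensional, and the sizes of the highest weights of their simple modules are bounded independently of $k$.
\end{defn}

For example, annihilators of tensor powers of the natural module are bounded, and so is the annihilator of a spinor module. The annihilator of the exterior algebra of the natural module is not.

We recall the interlacing rules \cite[Section~8.1]{GW}. For $\mf{sl}$, the restriction of $\lambda$ to $\g_{k-1}$ is the sum of the $\mu$ with $\lambda_i\geq\mu_i\geq\lambda_{i+1}$. For $\mf{so}$ and $\mf{sp}$, the restriction involves only weights $\mu$ with the same $\epsilon$. The multiplicity of $\mu$ is the number of $\nu\in(\epsilon+\ZZ)^k$ with
\[\lambda_1\geq\nu_1\geq\lambda_2\geq\dots\geq\lambda_k\geq|\nu_k|,\qquad\nu_1\geq\mu_1\geq\nu_2\geq\dots\geq\mu_{k-1}\geq|\nu_k|,\]
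where $\nu_k\geq0$ is also required for $\mf{sp}$. In particular, restriction does not increase size.

\begin{theorem}\label{thm:finitary}
Let $I$ be a proper ideal of $U(\g)$. Then $R=U(\g)/I$ is stationary if and only if $I$ is bounded. In that case the chain $R_k=U(\g_k)/I_k$ is stationary for $k\gg0$, and its quiver has a loop at each vertex.
\end{theorem}

\begin{proof}
Suppose that $I$ is bounded. For $k\gg0$, the weights of bounded size are indexed by a fixed finite set: pairs of partitions for $\mf{sl}$, and a partition together with $\epsilon$ otherwise. By the interlacing rules, the multiplicities do not depend on $k$, and each index occurs in its own restriction. We conclude as in Proposition~\ref{prop:quiver}.

Suppose that $R$ is stationary. Each $R_k$ is a finitely generated subalgebra of $R$, so it is finite dimensional. A long root vector of one $\g_k$ is a long root vector of all later ones, and it is nilpotent in $R$. This bounds, uniformly in $k$, the value of the highest weight of a simple $R_k$-module on the coroot of the highest root. That value is $\lambda_1-\lambda_k$, $\lambda_1+\lambda_2$ or $\lambda_1$, according to the type. So if we take $\lambda_k=0$ in type $\mf{sl}$, all entries of these highest weights lie in one finite set.

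Assume that $I$ is not bounded. Choose highest weights $\lambda^{(m)}$ of simple $R_{k_m}$-modules whose sizes tend to infinity; then $k_m\to\infty$. After passing to a subsequence, $\epsilon$ is constant and each $\lambda^{(m)}_i$ is eventually equal to some $\alpha_i$. In type $\mf{sl}$ we may also assume that each $\lambda^{(m)}_{k_m+1-i}$ is eventually equal to some $\beta_i$. In the other types put $\beta_i=\epsilon$. The monotone sequences $(\alpha_i)$ and $(\beta_i)$ have eventual values $\alpha\geq\beta$. If $\alpha=\beta$, then all but boundedly many entries of $\lambda^{(m)}$ equal $\beta$, and the sizes are bounded. So $\alpha\geq\beta+1$.

For $j<k$ put
\[\gamma^{j,k}=(\alpha_1,\dots,\alpha_j,\beta_{k-j},\dots,\beta_1).\]
We claim that $\gamma^{j,k}$ occurs in the restriction of $\lambda^{(m)}$ for $m\gg0$. In type $\mf{sl}$ it is obtained from $\lambda^{(m)}$ by deleting entries, and each deletion is an interlacing step. In the other types, suppose that a weight $\lambda$ of length $n$ has exactly $a$ entries greater than $\epsilon$, and let $a'\in\{a,a-1,a-2\}$ with $0\leq a'<n$. Then $(\lambda_1,\dots,\lambda_{a'},\epsilon,\dots,\epsilon)$ occurs in its restriction: take for $\nu$ the first $\min(a,a'+1)$ entries of $\lambda$, followed by $\epsilon$'s. When $k_m\geq2k$, the $k_m-k$ available steps suffice to lower $a$ to $j$. This proves the claim.

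Thus $\gamma^{j,k}$ is the highest weight of an $R_k$-module. It occurs in the restriction of $\gamma^{j,k+1}$, so for fixed $j$ we obtain a locally simple $R$-module $M_j$. The largest size of a constituent of any $M_j|_{\g_k}$ is
\[\sum_{i\leq j}(\alpha_i-\beta)+\sum_{i\geq1}(\beta-\beta_i).\]
This number is finite, strictly increasing in $j$, and determined by $\Ann M_j$. So $R$ has infinitely many ideals, which contradicts Lemma~\ref{lem:ideals}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{ithm:main} and~\ref{ithm:points}]
Suppose that $U(\g)/I\lMod\simeq\Qgr(\FF Q)$, with $\g$ and $I$ as in Theorem~\ref{ithm:main}. By Proposition~\ref{prop:equiv}(2), $U(\g)/I$ is stationary. In particular $I\neq0$. Since $I$ does not contain $\g$, Theorem~\ref{thm:PP} shows that $\g$ is diagonal. If $\g$ is finitary, Theorem~\ref{thm:finitary} gives (b). Otherwise $\g$ has a normalised chain, and Theorem~\ref{thm:numerical} gives (a).

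Conversely, in cases (a) and (b) the chain $U(\g_k)/I_k$ is eventually stationary with a loop at each vertex, by Proposition~\ref{prop:quiver} and Theorem~\ref{thm:finitary}. Proposition~\ref{prop:equiv}(1) and Theorem~\ref{thm:Smith} give the remaining assertions of Theorem~\ref{ithm:main}. Corollary~\ref{cor:points} applies in these cases and in that of Theorem~\ref{ithm:semisimple}, and it gives Theorem~\ref{ithm:points}.
\end{proof}

\begin{remark}
The main theorem of \cite{HS} speaks of locally simple modules \emph{with annihilator} $I$. This has to be read as \emph{annihilated by} $I$. For instance, if $I$ is the primitive ideal of $U(\mf{sl}(n^\infty))$ for which $\Lambda(I)$ consists of the adjoint and trivial modules, then the trivial module also corresponds to a point module.
\end{remark}

\section{Appendix: Examples}\label{APPENDIX}

\begin{example}
The table applies Theorem~\ref{thm:numerical} to some chains of type $\mf{sl}$. The first two rows show that the given chain need not be periodic for quivers to exist.
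\[\begin{array}{l|l}
\text{signature at step }k&\text{do finite quivers exist?}\\\hline
(s_k,0,0)\text{ with arbitrary }s_k\in\{2,3\}&\text{yes}\\
(2,0,k)&\text{yes, since }t=n_1+2\\
(k+1,0,0)&\text{no, (N1) fails}\\
(2,0,2^k)&\text{no, (N2) fails}\\
(2^{k+1}-1,1,0)&\text{no, (N3) fails}
\end{array}\]
\end{example}

\begin{example}
Let $Q$ be a quiver whose adjacency matrix is primitive and different from $(1)$. Let $A=\bigcup A_k$ be stationary with quiver $Q$, and put $\g=[A,A]$. A subchain of $([A_k,A_k])$ is stationary and expanding, so Theorem~\ref{ithm:semisimple} applies to $\g$. For $k\gg0$ the simple $A_k$-modules are simple and pairwise non-isomorphic over $[A_k,A_k]$, so $U(\g)\to A$ is surjective. Thus $\Qgr(\FF Q)$ is one of the categories in Theorem~\ref{ithm:semisimple}.

For the matrix $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, the Lie algebra $\g$ is not locally simple. If it were, Theorem~\ref{ithm:main} would give $A$ a quiver whose adjacency matrix has integer eigenvalues. (In case (a) this is Corollary~\ref{cor:diag}, and in case (b) the matrix is triangular when the vertices are ordered by size.) A nonnegative rational eigenvector for the largest eigenvalue would then define a rational-valued trace on $A$. But $A$ is simple, so its trace is unique up to a scalar, and the ratio of its values on minimal idempotents in the two blocks of $A_k$ is the golden ratio.
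\end{example}

\end{document}
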